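# An elementary computation of the classifying space of the bordism $n$-category

Claude

*Autonomous unpublished manuscript*

### Abstract

The classification of invertible topological field theories rests on a theorem of Schommer-Pries: the classifying space of the $(\infty,n)$-category of $d$-dimensional bordisms with $(X,\xi)$-structure is $\Omega^{\infty-n}MT\xi$, as an $E_\infty$-space. We prove this for all $d$, all $n\ge1$ and all $\xi$ by a few explicit deformations. The proof does not use the Galatius–Madsen–Tillmann–Weiss theorem, Gromov's $h$-principle, group completion, or the cobordism hypothesis. It also gives the $E_p$-version for bordisms embedded in a $p$-cube.

## 1. Introduction

A topological field theory computes an invariant of a manifold from the pieces into which the manifold has been cut. When cuts are allowed in $n$ directions, the pieces form a symmetric monoidal $(\infty,n)$-category $\mathrm{Bord}^{\xi}_{d;n}$, and a field theory is a symmetric monoidal functor out of it.

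### 1.1 Invertible theories

A theory is invertible if all its values are invertible. It then factors through the fat geometric realization $\|\mathrm{Bord}^\xi_{d;n}\|$. Classifying invertible theories therefore comes down to identifying this $E_\infty$-space.

### 1.2 Results

We give a new proof of the main theorem of [SP].

**Theorem 6.5.** *For $n\ge1$ there is a weak equivalence of $E_\infty$-spaces $\|\mathrm{Bord}^\xi_{d;n}\|\simeq\Omega^{\infty-n}MT\xi$. For each $p$ there is a weak equivalence of $E_p$-spaces $\|\mathrm{Bord}^\xi_{d;n}(D^p)\|\simeq\Omega^p\,Th(\xi^*\gamma_d^\perp)$.*

The case $n=1$ is due to Galatius, Madsen, Tillmann and Weiss [GMTW]. Other proofs are in [Ay, GRW1, RW], and the infinite loop structure is treated in [Ng]. Bökstedt and Madsen [BM] handled the $n$-uple category, which has no globularity condition. For $n=d$ the result can also be deduced from the cobordism hypothesis [Lu, GP, DS].

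Like [SP], we pass through the space $\psi(\mathbb R^n\times D^p)$ of embedded manifolds. Each of the three parts of the argument is simplified.

- **Scanning.** The proof in [SP] quotes Randal-Williams's scanning theorem, which rests on microflexibility and Gromov's $h$-principle. We prove the case we need with one sine curve and one substitution (Lemma 3.4).
- **Multiplicative structure.** We scan into germs. Scanning is then a strict $E_p$-map that commutes with stabilization, so no scanning functions are needed.
- **Globularity.** In [SP] the last simplicial direction is realized first, using six auxiliary bordism categories and a space of closed subsets. We instead keep the full globularity condition on the remaining cuts at every stage. A new cut is made by collapsing a hyperplane to a regular value (Lemma 6.3). This also avoids an intermediate assertion of [SP] that fails as stated (Remark 6.6).

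Several ideas are borrowed. Magnifying a manifold to its tangent plane, resolving by regular values, and straightening at a regular value of one function are in [GRW1]. Formal families follow Gromov [Gr]. Wiggling is the idea behind holonomic approximation [EM]. Substituting a function of position for a parameter appears in [RW, §5]. The compression trick in Lemma 6.4 and the method of the appendix come from [SP].

Besides elementary differential topology and homotopy theory, we use three general facts, each stated where it is needed: Hurewicz's lifting functions, the homotopy invariance of fat realization, and the special curve lemma.

### 1.3 Overview

Section 2 fixes definitions. Sections 3 and 4 identify $\psi(\mathbb R^n\times D^p)$ as an $E_p$-space. Section 5 recalls the bordism category, and Section 6 computes its realization. The appendix proves a point-set lemma. References to [SP] are to its first arXiv version.

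## 2. Spaces of embedded manifolds

### 2.1 Plots

Fix a $GL_N$-equivariant fibre bundle $\xi:X\to Gr_d(\mathbb R^N)$. An $N$-manifold $V$, possibly with corners, has an associated bundle $Fr(TV)\times_{GL_N}X\to Gr_d(TV)$. Let $\psi(V)$ be the set of pairs $(W,\theta)$, where:

- $W\subset V$ is a smooth $d$-submanifold without boundary, closed as a subset and disjoint from $\partial V$;
- the *structure* $\theta$ is a continuous lift of the Gauss map of $W$ to the associated bundle.

We usually write just $W$.

A *plot* is a family $(W_u,\theta_u)$ indexed by a smooth manifold $U$ whose total space is a closed subset and smooth submanifold of $U\times V$, submersive over $U$, with $\theta$ continuous on it. As in [SP], $\psi(V)$ has the finest topology making all plots continuous. Sets of manifolds decorated with finitely many real numbers are topologized in the same way, with the numbers varying smoothly in a plot.

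A map taking plots to plots is continuous. Quotient maps are stable under products with locally compact Hausdorff spaces. Hence continuity of homotopies, and openness of subsets of a product with $\mathbb R^k$, can also be tested on plots. The same fact, applied to one factor at a time, shows that $\psi(V\sqcup V')$ and $\psi(V)\times\psi(V')$ have the same singular simplices.

### 2.2 Pulling back

For a local diffeomorphism $h$, let $h^*W$ be $h^{-1}W$ with the structure $(Dh)^{-1}(\theta\circ h)$.

We also need some degenerate maps. Let $V=\mathbb R^n\times M$. Suppose $f:\mathbb R^n\to\mathbb R^n$ is transverse to the projection $W\to\mathbb R^n$, and $Df$ is everywhere triangular with nonnegative diagonal. Write $f$ also for $f\times\mathrm{id}_M$. For $z\in f^{-1}W$ consider the preimages
$$\big((1-r)I+r\,Df_z\big)^{-1}\big(T_{f(z)}W\big),\qquad 0\le r\le1 .$$
The linear map is invertible for $r<1$ and transverse to the plane for $r=1$. So this is a continuous path in $Gr_d(\mathbb R^n\oplus TM)$ from $T_{f(z)}W$ to $T_z(f^{-1}W)$.

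A fibre bundle over a metrizable space has a continuous path lifting function that lifts constant paths to constant paths [Hu]. Fix one, and transport $\theta(f(z))$ along the path above. This defines a structured manifold $f^\#W$. The construction takes plots to plots, also when $f$ varies smoothly, and $\mathrm{id}^\#W=W$.

### 2.3 Continuous families

Let $U$ be a space. A *continuous family* in an open set $\mathcal V\subset U\times\mathbb R^N$ is a closed subset of $\mathcal V$ that is locally the zero set of a map $g(u,z)\in\mathbb R^{N-d}$, together with a continuous fibrewise structure. We require $g$ to be submersive in $z$, with $g$ and all its $z$-derivatives jointly continuous.

By the implicit function theorem such a family is locally a family of graphs over any one of its tangent planes. So continuous families can be glued along finite closed covers of $U$. The following point-set lemma is proved in the appendix.

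**Lemma 2.1.** *Let $U$ be a disc and $D^p=[-1,1]^p$.*

*(a) A continuous map $U\to\psi(\mathbb R^n\times D^p)$ is a continuous family in $U\times\mathbb R^{n+p}$.*

*(b) A continuous family in $U\times\{|y|<\delta\}\times\mathbb R^p$ that lies over $(-1,1)^p$ restricts to a continuous map $U\to\psi(\{|y|<\delta/2\}\times D^p)$.*

## 3. Scanning

In this section $n\ge1$ and $N=n+p$. We write $z=(y,x)\in\mathbb R^n\times\mathbb R^p$, and $\hat s=(0,s)$ for $s\in\mathbb R^p$.

### 3.1 Formal families

**Definition 3.1.** A *formal family* over a compact polyhedron $U$ is a continuous family $W_{u,s}$, indexed by $(u,s)\in U\times\mathbb R^p$, in the *windows* $|z-\hat s|<\delta$ for some $\delta>0$. It must be empty for $s\notin(-1,1)^p$. Two formal families are identified if they agree in smaller windows. Let $F$ be the simplicial set of formal families over simplices.

The *centre set* $Z=\{(u,s):\hat s\in W_{u,s}\}$ is a compact subset of $U\times(-1,1)^p$. It is enough to specify a formal family over a compact neighbourhood $Q\subset U\times(-1,1)^p$ of $Z$. Indeed, in small enough windows the family is empty over the frontier of $Q$, and it extends by the empty manifold. We will shrink windows in this way without comment.

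Call a formal family *smooth in $s$* if it has local equations whose $(s,z)$-derivatives are all jointly continuous. Let $F_i\subset F$ consist of the families that are smooth in $s$ and independent of $s_{i+1},\dots,s_p$. Independence means that, whenever $s$ and $s'$ have the same first $i$ coordinates, $W_{u,s}$ and $W_{u,s'}$ agree as structured manifolds on the overlap of their windows.

Let $E$ be the total space of $\xi^*\gamma_d^\perp$, and $Th=E\cup\{\infty\}$ its Thom space. A point $e\in E$ is a point $\alpha\in X$ together with a coset of $\xi(\alpha)$ in $\mathbb R^N$. We view it as an affine plane with constant structure $\alpha$, and write $|e|$ for its distance from the origin. We view $\infty$ as the empty manifold, with $|\infty|=\infty$.

Regard $\Omega^pTh$ as the space of maps $f:\mathbb R^p\to Th$ equal to $\infty$ outside $(-1,1)^p$. Put
$$L(f)_s=\hat s-f(s),$$
with the same constant structure as $f(s)$. Restricting a manifold to each window gives the first map in
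$$\mathrm{Sing}\,\psi(\mathbb R^n\times D^p)\longrightarrow F_0\subset F_1\subset\dots\subset F_p\subset F\xleftarrow{\ L\ }\mathrm{Sing}\,\Omega^pTh. \tag{1}$$
That map is well defined by Lemma 2.1(a).

**Theorem 3.2.** *All maps in (1) are weak equivalences.*

Families pull back along continuous maps and glue along finite closed covers, so all the terms are Kan complexes. For each map it therefore suffices to take a family in the target over a disc $U$, with a lift over $\partial U$, and deform the two together until the lift extends over $U$. The next three lemmas do this.

**Lemma 3.3.** *The map $\mathrm{Sing}\,\psi(\mathbb R^n\times D^p)\to F_0$ is a weak equivalence.*

*Proof.* The windows of a family in $F_0$ glue to a continuous family $W_u$ in $\{|y|<\delta\}\times\mathbb R^p$ lying over the open cube. Take $\delta$ small enough that it agrees there with the given lift over $\partial U$.

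Choose a smooth family of radial embeddings $\varphi_\tau:\mathbb R^n\to\mathbb R^n$, all equal to the identity on a fixed neighbourhood of $0$, with $\varphi_0=\mathrm{id}$ and $\varphi_1(\mathbb R^n)\subset\{|y|<\delta/2\}$. Pulling back by $\varphi_\tau$ deforms the lift without changing its formal family. By Lemma 2.1(b), $u\mapsto\varphi_1^*W_u$ extends the deformed lift over $U$. ∎

### 3.2 Removing a parameter

We want to replace the parameter $s_i$ by the coordinate $x_i$. This yields a manifold if $W_{u,s}$ moves slowly as $s_i$ varies. To arrange that, we first lengthen the $x_i$-axis by wiggling it.

**Lemma 3.4.** *The inclusion $F_{i-1}\subset F_i$ is a weak equivalence.*

*Proof.* Take a family in $F_i$ over $U$ that lies in $F_{i-1}$ over $\partial U$. Represent it, with these properties, in windows of radius $2\delta$. Its normal velocity in the direction $s_i$ is the vector $v\perp T_zW_{u,s}$ satisfying
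$$\partial g/\partial s_i+D_zg(v)=0$$
for any local equation $g$. By compactness there is $\Lambda>0$ with $|v|<\Lambda$ wherever $|z-\hat s|\le\delta$.

*Step 1: wiggle.* For $0\le\tau\le1$, let $\gamma_\tau$ be the curve $y_1=\frac12\tau\delta\sin(\omega x_i)$ in the $(x_i,y_1)$-plane. Parametrize it at constant speed, with $\gamma_\tau(t)=(t,0)$ for $t\in(2\pi/\omega)\mathbb Z$. One period of $\gamma_1$ has length at least $2\delta$. So for large $\omega$,
$$|\gamma_\tau(t)-(t,0)|\le\frac\delta2+\frac{2\pi}\omega<\delta,\qquad|\gamma_1'|\ge\frac{\delta\omega}\pi\ge\Lambda .$$

Let $\nu_\tau$ be the upward unit normal of $\gamma_\tau$. Let $h_\tau:\mathbb R^N\to\mathbb R^N$ replace $(x_i,y_1)$ by $\gamma_\tau(x_i)+y_1\nu_\tau(x_i)$ and fix the other coordinates. Then $h_0=\mathrm{id}$ and $|h_\tau(\hat s)-\hat s|<\delta$. At $\hat s$ the columns of $Dh_\tau$ are orthogonal and nonzero.

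Thus $h_\tau^*W_{u,s}$ is defined in small windows. It is a deformation within $F_i$, and within $F_{i-1}$ over $\partial U$. For $h=h_1$, orthogonality gives
$$|Dh_{\hat s}(\zeta)|\ge\Lambda\,|dx_i(\zeta)|\qquad\text{for all }\zeta\in\mathbb R^N. \tag{2}$$

*Step 2: substitute.* For $0\le\tau\le1$ and $z=(y,x)$ near $\hat s$, put
$$W^\tau_{u,s}=\{\,z:\ h(z)\in W_{u,\;s+\tau(x_i-s_i)e_i}\,\}.$$
This has the local equation $g\big(u,\,s+\tau(x_i-s_i)e_i,\,h(z)\big)$. At a zero, its $z$-derivative is $D_zg\circ A$, where
$$A=Dh-\tau\,v\,dx_i .$$

At $z=\hat s$ the matrix $A$ is invertible. Indeed, if $A\zeta=0$, then (2) and $|v|<\Lambda$ force $dx_i(\zeta)=0$, so $Dh(\zeta)=0$ and $\zeta=0$. By compactness, $A$ is invertible at all points of $W^\tau$ in small windows. So $W^\tau$ is a formal family, with structure $A^{-1}\theta$.

This deformation starts at $h^*W$ and stays in $F_i$. Over $\partial U$ it is constant, since there $W$ is independent of $s_i$ and $v=0$. At $\tau=1$ the parameter $s_i$ has disappeared from the formulas for both the manifold and its structure. So $W^1$ lies in $F_{i-1}$. ∎

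### 3.3 The Thom space

**Lemma 3.5.** *The map $L$ and the inclusion $F_p\subset F$ are weak equivalences.*

*Proof.* We first make any formal family $W$ over $U$ affine. By the implicit function theorem, for $(u,s)$ in a small compact neighbourhood $Q$ of the centre set $Z$ there is a unique point $w\in W_{u,s}$ nearest to $\hat s$. It is continuous in $(u,s)$, and smooth in $s$ where $W$ is. For $0<\tau\le1$ put
$$W^\tau_{u,s}=\{\,z:\ w+\tau(z-w)\in W_{u,s}\,\},\qquad\theta^\tau(z)=\theta\big(w+\tau(z-w)\big).$$
If $g$ is a local equation near $w$, then
$$\tau^{-1}g\big(w+\tau(z-w)\big)=\int_0^1D_zg\big(w+r\tau(z-w)\big)(z-w)\,dr .$$
So the family extends to $\tau=0$, where it is the affine tangent plane at $w$ with constant structure.

Since $w$ is nearest to $\hat s$, we have $\hat s\in W^\tau_{u,s}$ only if $w=\hat s$. The centre set therefore remains $Z$, and we have a deformation of formal families. It preserves smoothness in $s$ and is constant on the image of $L$. It ends at a family $\hat s-f(u,s)$, where $f:Q\to E$ is continuous and $|f|$ vanishes exactly on $Z$.

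*The map $L$.* Let $f_0:\partial U\times\mathbb R^p\to Th$ be the given lift. For small $Q$ it agrees with $f$ where both are defined. Choose $\epsilon>0$ with $|f|\ge\epsilon$ on the frontier of $Q$ and $|f_0|\ge\epsilon$ outside $Q$.

Let $\kappa_\tau:Th\to Th$ be a homotopy from the identity that pushes radially outwards, fixes $\{|e|\le\epsilon/2\}$, and ends by sending $\{|e|\ge\epsilon\}$ to $\infty$. Then $\kappa_\tau f_0$ deforms the lift without changing its formal family. The map $\kappa_1f$, extended by $\infty$ outside $Q$, is a lift over $U$ extending $\kappa_1f_0$.

*The inclusion of $F_p$.* Let $\bar f$ be the composite of $f$ with the bundle projection $E\to\gamma_d^\perp$. It is smooth in $s$ over $\partial U$. Embed the manifold $\gamma_d^\perp$ in a Euclidean space as a smooth neighbourhood retract. On a smaller compact neighbourhood $Q'$ of $Z$, mollify $\bar f$ in the variable $s$, join $\bar f$ to its mollification by a straight line, and retract.

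For a close enough mollification this homotopy is defined and avoids the zero section over the frontier of $Q'$. Lift it to $E$, starting at $f$. The resulting deformation of formal families ends in $F_p$, and stays in $F_p$ over $\partial U$. ∎

This proves Theorem 3.2.

## 4. The action of little cubes

A *stable structure* $\xi$ is a sequence of bundles $\xi_N:X_N\to Gr_d(\mathbb R^N)$ as above, with $GL_N$-equivariant maps $X_N\to X_{N+1}$ over the standard inclusions. The Thom spaces $Th_N=Th(\xi_N^*\gamma_d^\perp)$ form the Madsen–Tillmann spectrum $MT\xi$, and
$$\Omega^{\infty-n}MT\xi=\operatorname{colim}_p\Omega^pTh_{n+p}.$$
Colimits over $p$ are understood as homotopy colimits, computed by taking singular complexes first.

A fibration $\xi:X\to BO(d)$ gives a stable structure. Let $X_N$ consist of the points of $X$ together with a linear injection of the corresponding fibre of $\xi^*\gamma_d$ into $\mathbb R^N$. In this case $MT\xi=X^{-\xi^*\gamma_d}$.

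The little cubes operad $E_p$ acts on $\psi(\mathbb R^n\times D^p)$ by pushing manifolds forward and taking their union. The stabilization map is $W\mapsto W\times\{0\}$, and $E_\infty=\operatorname{colim}_pE_p$.

**Theorem 4.1.** *For $n\ge1$, the singular complexes of $\psi(\mathbb R^n\times D^p)$ and $\Omega^pTh_{n+p}$ are connected by weak equivalences of $E_p$-algebras that commute with stabilization.*

*Proof.* Write a little cube as $c(x)=ax+b$. Regard $c$ as an affine map of $\mathbb R^N$ fixing $y$, and $a$ as a positive diagonal element of $GL_N$. Little cubes act on $F$ by $(cW)_{c(s)}=c(W_s)$ and union. Restriction to windows is a homomorphism for this action.

For each $\tau\in[0,1]$, the formula
$$(cf)(c(s))=a^\tau f(s)$$
defines an $E_p$-action on $\Omega^pTh$, because $(aa')^\tau=a^\tau a'^\tau$. Call this algebra $\Omega_\tau$. Then $\Omega_0$ is the usual loop space. The map $L$ is a homomorphism out of $\Omega_1$, since $c(\hat s-f(s))=\widehat{c(s)}-af(s)$.

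Let $\Omega_I$ be the space of paths $[0,1]\to\Omega^pTh$, acted on at time $\tau$ as in $\Omega_\tau$. Theorem 3.2 and evaluation at the endpoints give weak equivalences of $\mathrm{Sing}\,E_p$-algebras
$$\mathrm{Sing}\,\psi(\mathbb R^n\times D^p)\to F\leftarrow\mathrm{Sing}\,\Omega_1\leftarrow\mathrm{Sing}\,\Omega_I\to\mathrm{Sing}\,\Omega_0 .$$

Stabilize $F$ by $W_{(s,s')}=W_s\times\{0\}$. Stabilize loops as usual, sending $f$ to $(s,s')\mapsto f(s)\wedge\phi(s')$. Here $\phi:(-1,1)\to\mathbb R$ is an increasing homeomorphism, which we choose to be the identity near $0$. All these maps are equivariant along $E_p\to E_{p+1}$.

Only the compatibility of $L$ with stabilization needs checking. The two composites are
$$L(f)_s\times\{0\}\qquad\text{and}\qquad L(f)_s\times\{s'-\phi(s')\}.$$
They coincide for $s'$ near $0$, and for other $s'$ both miss small windows. So they are equal in $F$. ∎

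## 5. The bordism $n$-category

Let $M$ be a manifold of dimension $N-n$ and let $W\in\psi(\mathbb R^n\times M)$. Write $\mathbb R^{\{l,\dots,n\}}$ for the space of the coordinates $y_l,\dots,y_n$. A real number $t$ is an *$l$-cut* of $W$ if the hyperplane $\{y_l=t\}$ has an open neighbourhood $O\subset\mathbb R^{\{l,\dots,n\}}$ over which $W$ is a product $O\times W_0$, with $W_0$ a submanifold of $\mathbb R^{l-1}\times M$. This is the globularity condition of [SP].

**Definition 5.1.** For $0\le i\le n$, let $\mathcal B^i$ be the following $i$-fold simplicial space. A point of $\mathcal B^i_{m_1,\dots,m_i}$ is a manifold $W\in\psi(\mathbb R^n\times M)$ together with $l$-cuts $t^l_0\le\dots\le t^l_{m_l}$ for each $l\le i$. The topology is given by plots. Faces omit cuts and degeneracies repeat them.

Thus $\mathcal B^0=\psi(\mathbb R^n\times M)$, and $\mathcal B^n$ is the bordism category $\mathrm{Bord}^\xi_{d;n}(M)$ of [SP, §5.3]. Note that an $l$-cut constrains all of $y_l,\dots,y_n$, whatever $i$ is.

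Disjoint union is defined for bordisms with the same cuts. A $k$-tuple of such bordisms in $D^p$ is a bordism in $\coprod_kD^p$. So little cubes act by maps
$$E_p(k)\times\mathrm{Bord}^\xi_{d;n}\big(\textstyle\coprod_kD^p\big)\to\mathrm{Bord}^\xi_{d;n}(D^p).$$
Together with the maps that discard summands, they make $k\mapsto\|\mathrm{Bord}^\xi_{d;n}(\coprod_kD^p)\|$ a diagram on the category of operators of $E_p$ [MT]. This diagram is the $E_p$-structure on the realization. In these terms a strict algebra $A$ is the diagram $k\mapsto A^k$.

For a stable structure, the colimit over $p$ is the symmetric monoidal bordism category $\mathrm{Bord}^\xi_{d;n}$.

## 6. Realizing the bordism $n$-category

### 6.1 Forgetting cuts

Call $M$ *tame* if there is a smooth family of open embeddings $M\to M$ from the identity to one with image in a compact set $K_M$. Compact manifolds are tame.

**Theorem 6.1.** *Let $M$ be tame. For $1\le i\le n$ and every $\mathbf m=(m_1,\dots,m_{i-1})$, forgetting the $i$-cuts gives a weak equivalence*
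$$\|\mathcal B^i_{\mathbf m,\bullet}\|\to\mathcal B^{i-1}_{\mathbf m}.$$
*Consequently, forgetting all cuts gives a weak equivalence $\|\mathrm{Bord}^\xi_{d;n}(M)\|\to\psi(\mathbb R^n\times M)$.*

Fat realization uses only face maps, and takes levelwise weak equivalences of semisimplicial spaces to weak equivalences [ERW, Thm. 2.2]. So the second assertion follows from the first.

Fix $i$ and $\mathbf m$, and put $Y=\mathcal B^{i-1}_{\mathbf m}$ and $C_q=\mathcal B^i_{\mathbf m,q}$. Split the ambient manifold as $\mathbb R^k\times P$, where $\mathbb R^k=\mathbb R^{\{i,\dots,n\}}$ and $P=\mathbb R^{i-1}\times M$. Let $\pi:W\to\mathbb R^k$ be the projection. The *height* of a point of $\mathbb R^k$ is its first coordinate, $y_i$.

Let $C_q^<\subset C_q$ consist of the points whose $i$-cuts satisfy $t_0<\dots<t_q$. Let $R_q$ be the space of points of $Y$ together with regular values $a_0,\dots,a_q\in\mathbb R^k$ of $\pi$ of strictly increasing heights. Sending $t_j$ to $(t_j,0)$ gives inclusions of semisimplicial spaces over $Y$,
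$$C_\bullet\supset C^<_\bullet\subset R_\bullet .$$
Theorem 6.1 follows from Lemmas 6.2–6.4.

We will pull manifolds back along maps $f:\mathbb R^k\to\mathbb R^k$. Taking preimages of the neighbourhoods $O$ shows two things.

- Every $l$-cut of $W$ with $l<i$ is an $l$-cut of $f^{-1}W$.
- If $t$ is an $i$-cut of $W$ and $f$ maps the hyperplane of height $t'$ into that of height $t$, then $t'$ is an $i$-cut of $f^{-1}W$.

**Lemma 6.2.** *The inclusion $C_q^<\subset C_q$ is a homotopy equivalence.*

*Proof.* For $j=1,\dots,q$ in turn, slice $W$ at height $t_j$. Raise the upper part, together with $t_j,\dots,t_q$, by $\tau\in[0,1]$. Fill the gap with the cylinder on the slice, extending $\theta$ constantly. This is a pullback along a map of the height coordinate, so all cuts remain cuts.

Near a point of the slice, a plot is the graph of a smooth function whose $y_i$-derivatives of every positive order vanish along $y_i=t_j(u)$. The pieces therefore fit together smoothly, and plots go to plots. The resulting homotopy preserves $C_q^<$ and ends in it. ∎

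### 6.2 From regular values to cuts

**Lemma 6.3.** *The inclusion $C_q^<\subset R_q$ is a homotopy equivalence.*

*Proof.* Choose a smooth function $\rho:\mathbb R\to[0,1]$, equal to $1$ near $0$ and supported in $(-\frac12,\frac12)$, with $r\rho'(r)\le0$. Given a point of $R_q$, let $t_j$ be the height of $a_j$. The number
$$\epsilon=\Big(1+\sum_{j=1}^q(t_j-t_{j-1})^{-1}\Big)^{-1}$$
is smaller than every gap between the heights. For $b\in\mathbb R^k$ of height $t$, and $0\le\tau\le1$, define
$$f_\tau(b)=b-\tau\sum_{j=0}^q\rho\Big(\frac{t-t_j}\epsilon\Big)(b-a_j).$$

The summands have disjoint supports. On the $j$th support, put $r=(t-t_j)/\epsilon$. There $Df_\tau$ is triangular, with first diagonal entry $1-\tau\rho(r)-\tau r\rho'(r)$ and the others equal to $1-\tau\rho(r)$. So $Df_\tau$ is invertible unless $\tau\rho(r)=1$. In that case $f_\tau(b)$ is the regular value $a_j$. Hence $f_\tau$ is transverse to $\pi$, and $f_\tau^\#W$ is defined.

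Since $f_\tau(a_j)=a_j$, each $a_j$ is a regular value for $f_\tau^\#W$. This gives a homotopy of $R_q$ starting at the identity. It preserves $C^<_q$, because $f_\tau$ maps the hyperplane of height $t_j$ into itself.

The map $f_1$ is constant on a slab around that hyperplane, so $t_j$ is an $i$-cut of $f_1^\#W$. In particular the whole hyperplane now consists of regular values. Finish by sliding each $a_j$ linearly to $(t_j,0)$. The combined homotopy preserves $C_q^<$ and ends in it. ∎

### 6.3 Choosing regular values

**Lemma 6.4.** *The map $\|R_\bullet\|\to Y$ is a weak equivalence.*

*Proof.* A point of $Y$ determines the compact set
$$K=\prod_{l<i}[t^l_0-1,\,t^l_{m_l}+1]\times K_M\subset P .$$
Define $R'_q$ like $R_q$, but require only that $\pi$ have no critical point in $\{a_j\}\times K$. Call such a value *admissible*. In a plot, the critical points over $K$ form a closed set that projects properly to $U\times\mathbb R^k$. So $R'_q$ is open in $Y\times(\mathbb R^k)^{q+1}$. By Sard's theorem, each point of $Y$ has a dense set of admissible values.

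We first show that $\|R'_\bullet\|\to Y$ is a weak equivalence, by a standard argument (compare [GRW2, §6.2]). A point of $\|R'_\bullet\|$ is a point of $Y$ with a formal convex combination of admissible values of distinct heights. Let $g:D^r\to Y$ be continuous, with a lift $\alpha$ over $\partial D^r$.

The heights occurring with positive weight in $\alpha$ have an upper bound $c$. To see this, forget the point of $Y$ and map to the realization of all tuples of increasing height. A sequence there whose top heights tend to infinity is closed and discrete, so it lies in no compact set.

By openness, density and compactness, there are finitely many points $b_j$, of distinct heights above $c$, such that the open sets $\{u:b_j\text{ is admissible for }g(u)\}$ cover $D^r$. A subordinate partition of unity gives a lift $\beta=\sum\mu_jb_j$ of $g$. Then $(1-\tau)\alpha+\tau\beta$ is a homotopy of lifts over $\partial D^r$. Its continuity can be checked on the spaces $R'_q\times\Delta^q$, since quotient maps are stable under restriction over locally closed subsets and under products with simplices. This proves the claim.

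Next choose open embeddings $\varphi_\tau:P\to P$ with $\varphi_0=\mathrm{id}$ and $\varphi_1(P)\subset K$, depending smoothly on $\tau$ and on the cuts. On $M$ use tameness. In the coordinate $y_l$, fix $[t_0^l,t^l_{m_l}]$ and shrink the two complementary rays.

Pullback by $\varphi_\tau$ preserves cuts and regular values, and $\varphi_1^*$ makes admissible values regular. Consider
$$\|R_\bullet\|\longrightarrow\|R'_\bullet\|\xrightarrow{\ \varphi_1^*\ }\|R_\bullet\|\longrightarrow Y .$$
The composite of the first two maps is homotopic to the identity. The composite of the last two is homotopic to the weak equivalence $\|R'_\bullet\|\to Y$. By the two-out-of-six property, all three maps are weak equivalences. ∎

This proves Theorem 6.1.

### 6.4 The main theorem

**Theorem 6.5.** *For $n\ge1$ there is a weak equivalence of $E_\infty$-spaces $\|\mathrm{Bord}^\xi_{d;n}\|\simeq\Omega^{\infty-n}MT\xi$. For each $p$ there is a weak equivalence of $E_p$-spaces $\|\mathrm{Bord}^\xi_{d;n}(D^p)\|\simeq\Omega^p\,Th(\xi^*\gamma_d^\perp)$.*

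*Proof.* Theorem 6.1, applied to the compact manifolds $\coprod_kD^p$, gives weak equivalences
$$\big\|\mathrm{Bord}^\xi_{d;n}\big(\textstyle\coprod_kD^p\big)\big\|\to\psi(\mathbb R^n\times D^p)^k .$$
These maps only forget cuts, so they commute with little cubes, with discarding summands, and with stabilization. Combining them with Theorem 4.1 gives the $E_p$-equivalences, compatibly in $p$. Realization commutes with homotopy colimits, so the colimit over $p$ gives the $E_\infty$-equivalence. ∎

**Remark 6.6.** The induction in the first arXiv version of [SP] (Theorem 6.2 there) asserts that realizing the last direction of $\mathrm{Bord}_{d;n}(M)$ gives $\mathrm{Bord}_{d;n-1}(M\times\mathbb R)$ levelwise. Theorem 6.1 gives $\mathcal B^{n-1}$ instead, and the two can differ.

Take $d=n=2$, $M=D^1$, no structure, and level $0$ in the first direction. In $\|\mathrm{Bord}_{2;2}(D^1)_{0,\bullet}\|$ the number of points of $W$ over $(t^1_0,0)$ is locally constant. So $\mathbb R^2\times\{\pm\frac12\}$ and $\emptyset$ lie in different components. In $\mathrm{Bord}_{2;1}(D^1\times\mathbb R)_0$ they are joined by a path: take the product of the $y_1$-axis with a U-shaped curve, and slide the bend from $y_2=+\infty$ to $y_2=-\infty$.

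We have not compared this point with the journal version. The assertion about the full realization, which is the one the main theorem needs, holds by Theorem 6.1.

## Appendix A. Plots and continuous families

*Proof of Lemma 2.1.* (a) Let $B=B'\times B''$ be a closed box in linear coordinates on $\mathbb R^N$, with $\dim B'=d$. The set of $W$ that miss $B$ is open. So is the set of $W$ that meet $B$ in the graph of a smooth map $\sigma:B'\to\operatorname{int}B''$. On the latter set, $\sigma(b)$, all its derivatives, and $\theta(b,\sigma(b))$ are continuous in $(W,b)$.

Each of these statements can be tested on plots, where it follows from compactness and the implicit function theorem. For a given $W$, every point of $\mathbb R^N$ is interior to a box of one of the two kinds. This proves (a).

(b) Put $V'=\{|y|<\delta/2\}\times D^p$, and let $u_j\to u_\infty$ in $U$. It suffices to find, after passing to a subsequence, a plot $\mathbb R\to\psi(V')$ with value $W_{u_j}\cap V'$ at $1/j$ and $W_{u_\infty}\cap V'$ at $0$.

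Identify the normal bundle of $W=W_{u_\infty}$ with a tubular neighbourhood in $\{|y|<\delta\}\times(-1,1)^p$. Choose a compact codimension-zero submanifold $S\subset W$ whose interior contains $W\cap\overline{V'}$. For $u$ near $u_\infty$, the manifold $W_u$ contains the graph of a normal section $\sigma_u$ over $S$ and has no other points in $\overline{V'}$. The section depends continuously on $u$ in the $C^\infty$ topology, and $\sigma_{u_\infty}=0$.

We use the special curve lemma [KM, 2.8] in the following form. A convergent sequence in a Fréchet space has a subsequence whose polygon can be parametrized by a smooth curve on $\mathbb R$, taking the $j$th term at $1/j$ and the limit at $0$.

Apply this to $\sigma_{u_j}$ to get a curve $c(t)$. Start far enough along the sequence that the graph of $c(t)$ over $\partial S$ always misses $\overline{V'}$. The graphs of $c(t)$, intersected with $V'$, then form a plot of manifolds.

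To give them structures, choose a continuous path $u(t)$ near $u_\infty$ with $u(1/j)=u_j$ and $u(0)=u_\infty$. Fibrewise translation by $c(t)-\sigma_{u(t)}$ is a diffeomorphism of the normal bundle over $S$, with derivative continuous in $t$. Use it to transport $\theta_{u(t)}$ to the graph of $c(t)$. It is the identity at $t=1/j$ and at $t=0$, so this is the required plot. ∎

## References

- [Ay] D. Ayala, *Geometric cobordism categories*, arXiv:0811.2280.
- [BM] M. Bökstedt and I. Madsen, *The cobordism category and Waldhausen's K-theory*, Contemp. Math. 617 (2014), 39–80.
- [DS] A. S. Dubey and L. Stehouwer, *The J-homomorphism from localising the cobordism hypothesis*, arXiv:2611.19615.
- [EM] Y. Eliashberg and N. Mishachev, *Holonomic approximation and Gromov's h-principle*, arXiv:math/0101196.
- [ERW] J. Ebert and O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019), 2099–2150.
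- [GMTW] S. Galatius, I. Madsen, U. Tillmann and M. Weiss, *The homotopy type of the cobordism category*, Acta Math. 202 (2009), 195–239.
- [GP] D. Grady and D. Pavlov, *The geometric cobordism hypothesis*, arXiv:2111.01095.
- [Gr] M. Gromov, *Partial Differential Relations*, Springer, 1986.
- [GRW1] S. Galatius and O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010), 1243–1302.
- [GRW2] S. Galatius and O. Randal-Williams, *Stable moduli spaces of high-dimensional manifolds*, Acta Math. 212 (2014), 257–377.
- [Hu] W. Hurewicz, *On the concept of fiber space*, Proc. Nat. Acad. Sci. USA 41 (1955), 956–961.
- [KM] A. Kriegl and P. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.
- [Lu] J. Lurie, *On the classification of topological field theories*, Current Developments in Mathematics 2008, 129–280.
- [MT] J. P. May and R. Thomason, *The uniqueness of infinite loop space machines*, Topology 17 (1978), 205–224.
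- [Ng] H. K. Nguyen, *On the infinite loop space structure of the cobordism category*, arXiv:1505.03490.
- [RW] O. Randal-Williams, *Embedded cobordism categories and spaces of manifolds*, arXiv:0912.2505; Int. Math. Res. Not. (2011), 572–608.
- [SP] C. Schommer-Pries, *Invertible topological field theories*, arXiv:1712.08029v1.
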